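\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dm}{D_-}
\newcommand{\Dp}{D_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{estimate}{Estimate}[section]
\numberwithin{equation}{section}

\title[A short proof of an $L^1$ error estimate]
{A short proof of the $L^1$ error estimate for monotone approximations
of degenerate convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

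\begin{abstract}
  We give a short proof of the $L^1$ error estimate of Karlsen,
  Risebro, and Storr{\o}sten for monotone difference approximations of
  strongly degenerate convection-diffusion equations on the line. One
  application of Kato's inequality removes the diffusion terms, and
  the first order inequality that remains is simply integrated. Under
  the same hypotheses, this argument gives the sharp bound
  $\mathcal{O}(\Dx^{1/2})$ in place of $\mathcal{O}(\Dx^{1/3})$. The
  estimates for implicit and explicit schemes follow, the latter under
  the ordinary CFL condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In models of sedimentation, two-phase flow, and phase transitions,
transport competes with a diffusion that may switch off for a whole
range of states. Shocks and smooth profiles then occur in the same
solution, and a useful error bound for a numerical method must not rely
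on a positive diffusion coefficient. This paper concerns such bounds
for the Cauchy problem
\begin{equation}\label{eq:main}
  \begin{cases}
    \partial_t u+\partial_x f(u)=\partial_x^2A(u), & x\in\R,\ t>0,\\
    u(x,0)=u^0(x), & x\in\R,
  \end{cases}
\end{equation}
where $f,A\in C^1(\R)$, $A(0)=0$, and $A$ is nondecreasing. Since $A'$
may vanish on intervals, \eqref{eq:main} is understood in the entropy
sense. The theory of entropy solutions is due to Kru\v{z}kov
\cite{Kru} for $A\equiv0$, and to Vol'pert and Hudjaev \cite{VH} and
Carrillo \cite{Car} for general $A$.

We approximate \eqref{eq:main} by the scheme
\begin{equation}\label{eq:intro}
  \frac{du_j}{dt}+\frac{F(u_j,u_{j+1})-F(u_{j-1},u_j)}{\Dx}
  =\frac{A(u_{j+1})-2A(u_j)+A(u_{j-1})}{\Dx^2},
\end{equation}
where $F$ is a monotone numerical flux. Schemes of this type are known
to converge \cite{EK,EGHM}, and the question is for which $\gamma$ the
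piecewise constant approximation $u_\Dx$ satisfies
\[
  \norm{u_\Dx(\cdot,t)-u(\cdot,t)}_{L^1(\R)}\le C\Dx^\gamma .
\]
For conservation laws Kuznetsov \cite{Kuz} obtained $\gamma=1/2$, which
is sharp \cite{TT}. For \eqref{eq:main}, Karlsen, Koley, and Risebro
\cite{KKR} obtained $\gamma=1/11$. Karlsen, Risebro, and Storr{\o}sten
\cite{KRS} then proved $\gamma=1/3$ and asked whether this is optimal.
Their later paper \cite{KRS2} uses a kinetic formulation to reach
$\gamma=2/(19+d)$ in $d$ dimensions, and indicates that the same
approach recovers $1/3$ on the line. We know of no better rate, and of
no shorter proof, in the literature.

Both \cite{KRS} and \cite{KRS2} write down the parabolic dissipation of
the exact solution and that of the numerical solution, and combine them
with a mixed derivative term into an approximate square. Most of the
work goes into the singular remainders, which also limit the rate. The
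proof below never forms these terms.

To explain it, suppose that $f=0$ and $A'>0$. Define $v$ by requiring
$A(v)$ to be the piecewise linear interpolant of the values $A(u_j)$ at
the nodes $x_j=j\Dx$. Then $\partial_x^2A(v)$ is \emph{exactly} a sum
of point masses at the nodes, with weights $\Dx\,du_j/dt$. Kato's
inequality $\int\sign(z)z''\le0$, applied to
$z=A(v(\cdot,t))-A(u(\cdot,s))$, therefore reads
\[
  \partial_t\Bigl(\Dx\sum_j\abs{u_j(t)-u(x_j,s)}\Bigr)
  +\partial_s\Bigl(\int_\R\abs{v(x,t)-u(x,s)}dx\Bigr)\le0 .
\]
The first bracket is a Riemann sum for the second, so they differ by
$\mathcal{O}(\Dx)$ for $BV$ solutions. Integration over the strip
$0<t-s<r$ bounds the error by $C(r+\Dx/r)$, and we take
$r\sim\sqrt{\Dx}$. To include convection we shift $u$ in space by $y$,
which adds the $y$-derivative of one more quantity of size
$\mathcal{O}(\Dx)$.

In this way we recover the three theorems of \cite{KRS} (Theorems 4.1,
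5.1, and 6.1 there), with $1/2$ in place of $1/3$. We need neither the
splitting $F(a,b)=F_1(a)+F_2(b)$ nor, for explicit schemes, the
restriction $\Dt\le C\Dx^{8/3}$, both of which are imposed in
\cite{KRS}. The only result used without proof is the classical,
qualitative well-posedness theory of \eqref{eq:main} by vanishing
viscosity.

The individual tools are old. Kato's inequality \cite{Kato} underlies
the $L^1$ theory of Brezis and Strauss \cite{BS}. Doubling the time
variable in a norm inequality is B\'enilan's method \cite{Ben}, and the
balance between $r$ and $\Dx/r$ is Kuznetsov's. Piecewise linear
elements with a lumped mass are standard for degenerate diffusion; see
\cite{MSS}, where $L^1$ convergence is proved without a rate. As in
\cite{KRS}, we regularize so that $A$ is strictly increasing. What we
believe to be new is the use of Kato's inequality between the
interpolant and the exact solution, with two different distance
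functionals for the two time variables.

Section~\ref{sec:prelim} recalls the viscous approximation and Kato's
inequality, and Section~\ref{sec:scheme} derives the standard
properties of the scheme. The error estimate is proved in
Section~\ref{sec:error}. Sections~\ref{sec:implicit}
and~\ref{sec:explicit} transfer it to fully discrete schemes, and
Section~\ref{sec:final} comments on its scope.

\section{Preliminary material}\label{sec:prelim}

Throughout, $\sign(0)=0$, and the initial function satisfies the
hypotheses of \cite{KRS}:
\begin{equation}\label{eq:data}
  u^0\in L^1(\R)\cap L^\infty(\R)\cap BV(\R),\qquad A(u^0)_x\in BV(\R).
\end{equation}
We fix $m\ge\norm{u^0}_{L^\infty}$ and put $J=[-m,m]$ and
$M=\abs{u^0}_{BV}$. We also write
\[
  q(a,c)=\sign(a-c)\bigl(f(a)-f(c)\bigr).
\]

\begin{definition}
  A bounded function $u$ is an \emph{entropy solution} of
  \eqref{eq:main} if, for each $T>0$, we have
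  $u\in C((0,T);L^1(\R))$, $A(u)\in L^2((0,T);H^1(\R))$, and
  \[
    \iint \abs{u-c}\varphi_t+q(u,c)\varphi_x
    +\abs{A(u)-A(c)}\varphi_{xx}\,dx\,dt
    +\int_\R\abs{u^0-c}\varphi(x,0)\,dx\ge0
  \]
  for all $c\in\R$ and $0\le\varphi\in C_c^\infty(\R\times[0,T))$.
\end{definition}

For $\eta>0$ choose smooth functions $f^\eta$ and $A^\eta$ with
$(A^\eta)'\ge\eta$, and choose $u^{0,\eta}\in C_c^\infty(\R)$ with
values in $J$ and $\abs{u^{0,\eta}}_{BV}\le M$. We do this so that
$f^\eta\to f$ and $A^\eta\to A$ in $C^1(J)$, and $u^{0,\eta}\to u^0$ in
$L^1(\R)$, as $\eta\to0$. Consider
\begin{equation}\label{eq:viscous}
  \partial_t u^\eta+\partial_xf^\eta(u^\eta)=\partial_x^2A^\eta(u^\eta),
  \qquad u^\eta(\cdot,0)=u^{0,\eta}.
\end{equation}
We use the following classical facts.
\begin{itemize}
\item[(V.1)] Problem \eqref{eq:viscous} has a smooth solution with
  values in $J$ and with $\abs{u^\eta(\cdot,t)}_{BV}\le M$. This
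  solution and its derivatives decay exponentially as
  $\abs{x}\to\infty$, locally uniformly in $t$. See \cite{LSU,VH}.
\item[(V.2)] Problem \eqref{eq:main} has a unique entropy solution $u$,
  and $u^\eta(\cdot,t)\to u(\cdot,t)$ in $L^1_{\mathrm{loc}}(\R)$ for
  every $t\ge0$. This is the compactness argument of \cite{VH} combined
  with the uniqueness theorem of \cite{Car,KR}.
\end{itemize}
No rate of convergence is needed in (V.2).

\begin{lemma}[Kato's inequality]\label{lem:kato}
  Let $z:\R\to\R$ be Lipschitz continuous with
  $z'\in L^1(\R)\cap BV(\R)$. Then the finite measure $z''$ satisfies
  $\int_\R\sign(z)\,z''\le0$.
\end{lemma}

\begin{proof}
  Since $z'$ vanishes at $\pm\infty$, integration by parts gives
  \[
    \int_\R\tanh(nz)\,z''=-n\int_\R\tanh'(nz)\,(z')^2\,dx\le0 .
  \]
  As $n\to\infty$, $\tanh(nz)\to\sign(z)$ at every point, and dominated
  convergence applies.
\end{proof}

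\section{Difference scheme}\label{sec:scheme}

The material of this section is standard (cf.\ \cite{CM,CT,EK}). We
include the proofs to keep the paper self-contained.

\begin{definition}
  A \emph{monotone numerical flux} is a locally Lipschitz function
  $F:\R^2\to\R$ that is nondecreasing in its first argument,
  nonincreasing in its second, and satisfies $F(a,a)=f(a)$.
\end{definition}

Fix such an $F$. Let $K$ be a Lipschitz constant for $F$ on $J^2$ in
each argument, and set
\[
  L=2KM+\abs{A(u^0)_x}_{BV}.
\]
Let $x_j=j\Dx$. A sequence $U=\{u_j\}_{j\in\Z}$ is identified with the
function equal to $u_j$ on $I_j=(x_{j-1/2},x_{j+1/2}]$. Thus
$\norm{U}_1=\Dx\sum_j\abs{u_j}$ is its $L^1$ norm, and
$\abs{U}_{BV}=\sum_j\abs{u_{j+1}-u_j}$. With
$D_\pm u_j=\pm(u_{j\pm1}-u_j)/\Dx$, put
\[
  \cA(U)_j=\Dm\bigl(F(u_j,u_{j+1})-\Dp A(u_j)\bigr),\qquad
  X=\{U\in\ell^1: u_j\in J\text{ for all }j\}.
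\]
The set $X$ is closed and convex, and it contains the cell averages of
$u^0$. The scheme \eqref{eq:intro} becomes
\begin{equation}\label{eq:semi}
  U'+\cA(U)=0,\qquad U(0)=U^0\in X .
\end{equation}
We seek solutions of all schemes in $X$. Since $m$ may be increased,
this does not restrict the uniqueness statements.

The Euler step is $G_k(U)=U-k\cA(U)$. We say that $k>0$ satisfies the
\emph{CFL condition} if, for all $a,b\in J$,
\begin{equation}\label{eq:CFL}
  \xi\mapsto\xi-\frac{k}{\Dx}\bigl(F(\xi,b)-F(a,\xi)\bigr)
  -\frac{2k}{\Dx^2}A(\xi)\quad\text{is nondecreasing on }J .
\end{equation}
This holds for all sufficiently small $k$.

\begin{lemma}\label{lem:euler}
  If \eqref{eq:CFL} holds, then $G_k$ maps $X$ into $X$, and
  $\norm{G_k(U)-G_k(V)}_1\le\norm{U-V}_1$ for $U,V\in X$.
\end{lemma}

\begin{proof}
  The component $G_k(U)_j$ is a nondecreasing Lipschitz function of
  $(u_{j-1},u_j,u_{j+1})\in J^3$, and it equals $c$ at $(c,c,c)$. Hence
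  $G_k(X)\subset X$. Moreover, $G_k$ preserves order and sums.
  Following \cite{CT}, we obtain
  \[
    \sum_j\bigl(G_k(U)_j-G_k(V)_j\bigr)^+
    \le\sum_j\bigl(G_k(U\vee V)_j-G_k(V)_j\bigr)=\sum_j(u_j-v_j)^+ .
  \]
  Interchange $U$ and $V$, and add.
\end{proof}

We shall use several times that, for $W\in C^1([0,\infty);\ell^1)$ and
$\alpha,\beta>0$,
\begin{equation}\label{eq:ode}
  \alpha\frac{d}{dt}\norm{W}_1+\beta\norm{W}_1
  \le\norm{\alpha W'+\beta W}_1\qquad\text{for a.e. }t .
\end{equation}
To see this, multiply $\alpha W_j'+\beta W_j$ by $\Dx\sign(W_j)$ and
sum over $j$.

\begin{lemma}\label{lem:semi}
  Problem \eqref{eq:semi} has a unique global solution in $X$. The
  distance $\norm{U(t)-V(t)}_1$ between two solutions is nonincreasing,
  and
  \[
    \abs{U(t)}_{BV}\le\abs{U^0}_{BV},\qquad
    \norm{U'(t)}_1\le\norm{\cA(U^0)}_1 .
  \]
\end{lemma}

\begin{proof}
  Take $k$ satisfying \eqref{eq:CFL}. The equation reads
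  $kU'+U=G_k(U)$, or
  \[
    U(t)=e^{-t/k}U^0+\frac1k\int_0^te^{(s-t)/k}G_k(U(s))\,ds .
  \]
  By Lemma~\ref{lem:euler} and the convexity of $X$, the right-hand
  side defines a strict contraction of $C([0,T];X)$ for every $T$. This
  gives existence and uniqueness. By \eqref{eq:ode} with $W=U-V$,
  $\alpha=k$, $\beta=1$, and Lemma~\ref{lem:euler}, the distance
  between two solutions is nonincreasing. The two bounds follow by
  taking $V$ to be a translate of $U$ in $j$ and in $t$, respectively.
\end{proof}

Point values are the most convenient initial data. Take $u^0$ to be
right continuous, and let $P=\{u^0(x_j)\}_{j\in\Z}$.

\begin{lemma}\label{lem:data}
  We have $P\in X$, $\abs{P}_{BV}\le M$, $\norm{P-u^0}_1\le M\Dx$, and
  $\norm{\cA(P)}_1\le L$.
\end{lemma}

\begin{proof}
  The function $u^0$ takes values in $J$, has pointwise variation $M$,
  and differs from $u^0(x_j)$ on $I_j$ by at most its variation over
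  $I_j$. This proves the first three claims. The convective part of
  $\cA(P)$ has norm at most $2KM$. The norm of the diffusive part is
  the variation of the sequence $\Dp A(P_j)$. This sequence consists of
  the averages of $A(u^0)_x$ over the intervals $[x_j,x_{j+1}]$, so its
  variation is at most $\abs{A(u^0)_x}_{BV}$.
\end{proof}

Finally, we recall the numerical entropy flux of Crandall and Majda
\cite{CM},
\[
  Q(a,b;c)=F(a\vee c,b\vee c)-F(a\wedge c,b\wedge c).
\]
It satisfies $Q(a,a;c)=q(a,c)$. Since
$\abs{a\vee c-\xi\vee c}+\abs{a\wedge c-\xi\wedge c}=\abs{a-\xi}$, we
have
\begin{equation}\label{eq:Qlip}
  \abs{Q(a,b;c)-q(\xi,c)}\le K\bigl(\abs{a-\xi}+\abs{b-\xi}\bigr),
  \qquad a,b,c,\xi\in J .
\end{equation}

\begin{lemma}\label{lem:Q}
  For all real $a,b,c,\xi$,
  \[
    Q(\xi,b;c)-Q(a,\xi;c)\le\sign(\xi-c)\bigl(F(\xi,b)-F(a,\xi)\bigr).
  \]
\end{lemma}

\begin{proof}
  If $\xi>c$, the left-hand side equals
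  \[
    \bigl[F(\xi,b\vee c)-F(a\vee c,\xi)\bigr]
    +\bigl[F(a\wedge c,c)-F(c,b\wedge c)\bigr].
  \]
  By monotonicity, the first bracket is at most $F(\xi,b)-F(a,\xi)$ and
  the second is at most $f(c)-f(c)=0$. The case $\xi<c$ is symmetric.
  For $\xi=c$, average the inequalities obtained as $\xi\downarrow c$
  and as $\xi\uparrow c$.
\end{proof}

\section{Error estimate}\label{sec:error}

We write $C_0=2\bigl(L+(K+3)M\bigr)$.

\begin{theorem}\label{thm:semi}
  Assume \eqref{eq:data}. Let $u$ be the entropy solution of
  \eqref{eq:main}, and let $u_\Dx(\cdot,t)=U(t)$ be the solution of
  \eqref{eq:semi}. Then, for all $\Dx>0$ and $t\ge0$,
  \[
    \norm{u_\Dx(\cdot,t)-u(\cdot,t)}_{L^1(\R)}
    \le\norm{U^0-u^0}_{L^1(\R)}+4M\Dx+C_0\sqrt{t\Dx}.
  \]
\end{theorem}

For $t\le T$ and $\Dx\le1$, the last two terms are bounded by
$C_T\Dx^{1/2}\le C_T\Dx^{1/3}$. Taking $U^0$ to be the cell averages of
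$u^0$, we recover \cite[Theorem~4.1]{KRS}.

By Lemmas~\ref{lem:semi} and~\ref{lem:data}, replacing $U^0$ by $P$
changes $U(t)$ by at most $\norm{U^0-u^0}_1+M\Dx$. It is therefore
enough to show that
\begin{equation}\label{eq:goal}
  \norm{U(t)-u(\cdot,t)}_1\le3M\Dx+C_0\sqrt{t\Dx}
  \qquad\text{when }U^0=P .
\end{equation}
For the rest of this section $U^0=P$, so that $\abs{U(t)}_{BV}\le M$
and $\norm{U'(t)}_1\le L$.

Fix $\eta>0$ and write $w=u^\eta$. Since $A^\eta$ is strictly
increasing, we may define $v(x,t)$ by
\begin{equation}\label{eq:v}
  A^\eta(v(x,t))=A^\eta(u_j(t))+(x-x_j)\,\Dp A^\eta(u_j(t)),
  \qquad x_j\le x\le x_{j+1}.
\end{equation}
Then $v(x_j,t)=u_j(t)$, and on $[x_j,x_{j+1}]$ the value of $v$ lies
between $u_j$ and $u_{j+1}$. For times $t,s\ge0$ and a shift $y\in\R$,
put
\begin{align*}
  E(t,s,y)&=\Dx\sum_j\abs{u_j(t)-w(x_j+y,s)},\\
  \tE(t,s,y)&=\int_\R\abs{v(x,t)-w(x+y,s)}dx,\\
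  R(t,s,y)&=\sum_j\int_{x_j}^{x_{j+1}}
  \Bigl[Q_j\bigl(w(x+y,s)\bigr)-q\bigl(v(x,t),w(x+y,s)\bigr)\Bigr]dx,
\end{align*}
where $Q_j(c)=Q(u_j(t),u_{j+1}(t);c)$. By (V.1), the inclusion
$U(t)\in\ell^1$, and \eqref{eq:Qlip} with $\xi=c$, all sums and
integrals in this section converge absolutely. The functions $E$,
$\tE$, and $R$ are locally Lipschitz in $t$, $s$, and $y$,
respectively, and these derivatives are given almost everywhere by the
chain rule.

The whole proof rests on the following inequality.

\begin{lemma}\label{lem:key}
  For almost every $(t,s,y)$,
  \begin{equation}\label{eq:key}
    \partial_tE+\partial_s\tE\le\partial_yR+\delta_\eta,
  \end{equation}
  where
  $\delta_\eta=M\norm{(f^\eta-f)'}_{L^\infty(J)}
  +2M\Dx^{-1}\norm{(A^\eta-A)'}_{L^\infty(J)}$.
\end{lemma}

\begin{proof}
  Under integral signs, $w$ and its derivatives are evaluated at
  $(x+y,s)$. Put
  \[
    \sigma(x)=\sign\bigl(v(x,t)-w(x+y,s)\bigr),\qquad
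    c_j=w(x_j+y,s),\qquad\sigma_j=\sigma(x_j)=\sign(u_j-c_j).
  \]
  Then $\partial_tE+\partial_s\tE=\Dx\sum_j\sigma_ju_j'-\int\sigma
  w_s\,dx$. Insert the equations \eqref{eq:semi} and
  \eqref{eq:viscous}, replacing $A$ by $A^\eta$ in the first and
  $f^\eta$ by $f$ in the second. Since $U$ and $w$ have variation at
  most $M$, these replacements cost at most $\delta_\eta$. Thus
  $\partial_tE+\partial_s\tE\le S_1+S_2+\delta_\eta$, where
  \begin{align*}
    S_1&=\Dx\sum_j\sigma_j\Dm\Dp A^\eta(u_j)
    -\int_\R\sigma\,A^\eta(w)_{xx}\,dx,\\
    S_2&=-\Dx\sum_j\sigma_j\Dm F(u_j,u_{j+1})
    +\int_\R\sigma\,f(w)_x\,dx .
  \end{align*}

  \emph{Diffusion.} Let $z(x)=A^\eta(v(x,t))-A^\eta(w(x+y,s))$. Then
  $\sign(z)=\sigma$ everywhere. By \eqref{eq:v},
  \[
    z''=\Dx\sum_j\bigl(\Dm\Dp A^\eta(u_j)\bigr)\delta_{x_j}
    -A^\eta(w)_{xx}\,dx,
  \]
  where $\delta_{x_j}$ is the unit mass at $x_j$. Hence
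  $S_1=\int\sign(z)\,z''\le0$ by Lemma~\ref{lem:kato}.

  \emph{Convection.} Lemma~\ref{lem:Q} and a shift of the index give
  \begin{align*}
    -\Dx\sum_j\sigma_j\Dm F(u_j,u_{j+1})
    &\le\sum_j\bigl(Q_{j-1}(c_j)-Q_j(c_j)\bigr)
    =\sum_j\bigl(Q_j(c_{j+1})-Q_j(c_j)\bigr)\\
    &=\partial_y\sum_j\int_{x_j}^{x_{j+1}}Q_j\bigl(w(x+y,s)\bigr)\,dx .
  \end{align*}
  Since $\partial_cq(a,c)=-\sign(a-c)f'(c)$ for $c\ne a$, we also have
  \[
    \int_\R\sigma\,f(w)_x\,dx
    =-\partial_y\int_\R q\bigl(v(x,t),w(x+y,s)\bigr)\,dx .
  \]
  Adding these two relations yields $S_2\le\partial_yR$.
\end{proof}

\subsection{Estimates}

Two elementary bounds remain. Neither depends on $\eta$.

\begin{estimate}\label{est:small}
  $\bigl|E-\tE\bigr|\le2M\Dx$ and $\abs{R}\le KM\Dx$.
\end{estimate}

\begin{proof}
  For $x\in[x_j,x_{j+1}]$, the quantities $\abs{u_j-w(x_j+y,s)}$ and
  $\abs{v(x,t)-w(x+y,s)}$ differ by at most
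  \[
    \abs{u_{j+1}-u_j}+\int_{x_j}^{x_{j+1}}\abs{w_x(\xi+y,s)}d\xi .
  \]
  On the same interval, \eqref{eq:Qlip} bounds the integrand of $R$ by
  \[
    K\bigl(\abs{u_j-v}+\abs{u_{j+1}-v}\bigr)=K\abs{u_{j+1}-u_j}.
  \]
  Integrate over $[x_j,x_{j+1}]$ and sum over $j$.
\end{proof}

\begin{estimate}\label{est:shift}
  Let $e(s)=\norm{U(s)-w(\cdot,s)}_1$. For $0\le\tau,y\le r$,
  \[
    \bigl|\tE(s+\tau,s,y)-e(s)\bigr|\le M\Dx+(L+M)r .
  \]
\end{estimate}

\begin{proof}
  On $[x_j,x_{j+1}]$, both $v$ and $U$ take values between $u_j$ and
  $u_{j+1}$. Hence $\norm{v(\cdot,t)-U(t)}_1\le M\Dx$ for every $t$.
  Moreover, $\norm{U(s+\tau)-U(s)}_1\le Lr$ and
  $\norm{w(\cdot+y,s)-w(\cdot,s)}_1\le Mr$. Now use the triangle
  inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:semi}}

Fix $T,r>0$. We integrate \eqref{eq:key} over $(t,s)\in\Omega$ and
$0<y<r$, where
\[
  \Omega=\{(t,s):0<s<T,\ 0<t-s<r\}.
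\]
For fixed $y$, which we suppress, integrate $\partial_tE$ first in $t$
and $\partial_s\tE$ first in $s$. This gives
\begin{align*}
  \iint_\Omega\bigl(\partial_tE+\partial_s\tE\bigr)\,dt\,ds
  &=\int_0^r\bigl[\tE(T+\tau,T)-\tE(\tau,0)\bigr]\,d\tau\\
  &\quad+\int_0^T\bigl[(E-\tE)(s+r,s)-(E-\tE)(s,s)\bigr]\,ds .
\end{align*}
By Estimates~\ref{est:small} and~\ref{est:shift}, this is at least
\[
  r\bigl[e(T)-e(0)-2M\Dx-2(L+M)r\bigr]-4MT\Dx .
\]
On the right-hand side of \eqref{eq:key} we integrate first in $y$. By
Estimate~\ref{est:small}, its total integral is at most
$Tr\,(2KM\Dx+r\delta_\eta)$. Dividing by $r^2$, we find
\[
  e(T)\le e(0)+2M\Dx+2(L+M)r+2(K+2)M\frac{T\Dx}{r}+T\delta_\eta .
\]
Choose $r=\sqrt{T\Dx}$. Since
$e(0)\le M\Dx+\norm{u^0-u^{0,\eta}}_1$ by Lemma~\ref{lem:data},
\[
  \norm{U(T)-u^\eta(\cdot,T)}_1
  \le3M\Dx+C_0\sqrt{T\Dx}+\norm{u^0-u^{0,\eta}}_1+T\delta_\eta .
\]
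Now let $\eta\to0$ with $\Dx$ fixed. The last two terms tend to zero,
and $U$ does not depend on $\eta$. By (V.2) and Fatou's lemma we obtain
\eqref{eq:goal}, and the theorem follows. \qed

\section{Implicit difference schemes}\label{sec:implicit}

Let $\Dt>0$ and $t_n=n\Dt$. The implicit scheme is
\begin{equation}\label{eq:implicit}
  U^n+\Dt\,\cA(U^n)=U^{n-1},\qquad n\ge1,\quad U^0\in X .
\end{equation}

\begin{theorem}\label{thm:implicit}
  Assume \eqref{eq:data}. For all $\Dx,\Dt>0$, the scheme
  \eqref{eq:implicit} has a unique solution in $X$, and for all
  $n\ge0$,
  \begin{equation}\label{eq:full}
    \norm{U^n-u(\cdot,t_n)}_{L^1(\R)}
    \le\norm{U^0-u^0}_{L^1(\R)}+4M\Dx+C_0\sqrt{t_n\Dx}+L\sqrt{t_n\Dt}.
  \end{equation}
\end{theorem}

There is no need to repeat Section~\ref{sec:error}, because $U^n$ can
be compared directly with the semi-discrete solution. That Euler's
methods have error $\mathcal{O}(\sqrt{\Dt})$ for contraction semigroups
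is well known; see Crandall and Liggett \cite{CL}, Miyadera and \^Oharu
\cite{MO}, and Nochetto and Savar\'e \cite{NS}. The following form of
the argument covers both methods.

\begin{lemma}\label{lem:time}
  Let $\phi_0,\phi_1,\dots$ be locally Lipschitz functions on
  $[0,\infty)$ such that
  \[
    \phi_0(t)\le Lt,\qquad\phi_n(0)\le Lt_n,\qquad
    \Dt\,\phi_n'+\phi_n\le\phi_{n-1}\quad\text{a.e. for }n\ge1 .
  \]
  Then $\phi_n(t_n)\le L\sqrt{t_n\Dt}$.
\end{lemma}

\begin{proof}
  Let $g_n(t)=(t-t_n)^2+t\Dt$ and $\psi_n=L\sqrt{g_n}$. For $n\ge1$ we
  have $g_n>0$ and $\Dt\,g_n'=g_{n-1}-g_n$. The concavity of the square
  root then gives $\Dt\,\psi_n'+\psi_n\ge\psi_{n-1}$. Also
  $\phi_0\le\psi_0$ and $\phi_n(0)\le\psi_n(0)$. If
  $\phi_{n-1}\le\psi_{n-1}$, then $e^{t/\Dt}(\phi_n-\psi_n)$ is
  nonincreasing, so $\phi_n\le\psi_n$. By induction this holds for all
  $n$, and we evaluate at $t=t_n$.
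\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
  Take $k$ satisfying \eqref{eq:CFL}, and write $G=G_k$ and
  $\lambda=\Dt/k$. Then \eqref{eq:implicit} reads
  \begin{equation}\label{eq:fixed}
    (1+\lambda)U^n=U^{n-1}+\lambda G(U^n).
  \end{equation}
  By Lemma~\ref{lem:euler}, $U^n$ is the unique fixed point of a strict
  contraction of $X$. Subtracting two copies of \eqref{eq:fixed} shows
  that the map $U^{n-1}\mapsto U^n$ is nonexpansive. As in
  Section~\ref{sec:error}, we may therefore replace $U^0$ by $P$ at a
  cost of $\norm{U^0-u^0}_1+M\Dx$.

  Let $U^0=P$. The identity
  \[
    (1+\lambda)(U^1-P)=\lambda\bigl(G(U^1)-G(P)\bigr)-\Dt\,\cA(P)
  \]
  gives $\norm{U^1-P}_1\le L\Dt$, and hence $\norm{U^n-P}_1\le Lt_n$.
  Let $U(t)$ solve \eqref{eq:semi} with $U(0)=P$, and put
  $W_n(t)=U(t)-U^n$. From $\Dt\,U'=\lambda(G(U)-U)$ and
  \eqref{eq:fixed},
  \[
    \Dt\,W_n'+(1+\lambda)W_n=W_{n-1}+\lambda\bigl(G(U)-G(U^n)\bigr).
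  \]
  By \eqref{eq:ode} and Lemmas~\ref{lem:euler} and~\ref{lem:semi}, the
  functions $\phi_n=\norm{W_n}_1$ satisfy the hypotheses of
  Lemma~\ref{lem:time}. Thus
  $\norm{U(t_n)-U^n}_1\le L\sqrt{t_n\Dt}$, and \eqref{eq:goal}
  completes the proof.
\end{proof}

\section{Explicit difference schemes}\label{sec:explicit}

The explicit scheme is
\begin{equation}\label{eq:explicit}
  U^n=U^{n-1}-\Dt\,\cA(U^{n-1})=G_\Dt(U^{n-1}),\qquad n\ge1,\quad U^0\in X .
\end{equation}

\begin{theorem}\label{thm:explicit}
  Assume \eqref{eq:data}, and suppose that $k=\Dt$ satisfies
  \eqref{eq:CFL}. Then the solution of \eqref{eq:explicit} satisfies
  \eqref{eq:full}.
\end{theorem}

For a split flux $F(a,b)=F_1(a)+F_2(b)$ of class $C^1$, condition
\eqref{eq:CFL} says that
\[
  1-\frac{\Dt}{\Dx}\bigl(F_1'-F_2'\bigr)-\frac{2\Dt}{\Dx^2}A'\ge0
  \qquad\text{on }J,
\]
which is among the hypotheses of \cite[Theorem~6.1]{KRS}. The error is
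$\mathcal{O}(\Dx^{1/2})$ whenever, in addition, $\Dt\le C\Dx$.

\begin{proof}
  By Lemma~\ref{lem:euler} we may again replace $U^0$ by $P$, and then
  $\norm{U^n-P}_1\le n\norm{U^1-P}_1\le Lt_n$. With $U(t)$ and $W_n$
  defined as in the previous proof,
  \[
    \Dt\,W_n'+W_n=G_\Dt(U)-G_\Dt(U^{n-1}),
  \]
  and the right-hand side has norm at most $\norm{W_{n-1}}_1$. By
  \eqref{eq:ode}, Lemma~\ref{lem:time} applies to
  $\phi_n=\norm{W_n}_1$. We conclude by \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The exponent $1/2$ cannot be improved in the class considered here,
since the class contains linear advection. Take $A=0$, $f(u)=u$,
$F(a,b)=a$, and let $u^0$ be the indicator function of an interval.
Then $u_j(t)$ is the expectation of $u_{j-N}(0)$, where $N$ is a
Poisson variable with mean $t/\Dx$. By the central limit theorem, each
jump is spread over a width of order $\sqrt{t\Dx}$, and for fixed $t>0$
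the error has this order as $\Dx\to0$. See \cite{TT} for fully discrete
schemes. Together with Theorems~\ref{thm:semi} and~\ref{thm:explicit},
this answers two questions raised at the end of \cite{KRS}: the rate
$1/3$ is not optimal, and the restriction $\Dt\le C\Dx^{8/3}$ is not
needed.

The argument is one-dimensional in an essential way. It uses that the
second derivative of a piecewise linear function is concentrated at the
nodes, where the sign in Kato's inequality agrees with the sign
appearing in the discrete $L^1$ distance. In several dimensions the
Laplacian of a continuous function cannot have point masses, and we
make no claim about the setting of \cite{KRS2}.

\end{document}
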